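# A proof of the dilute expansion for rubber filled with rigid spheres at finite strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to first order in the volume fraction, the stored energy of an incompressible neo-Hookean solid containing well separated rigid spheres. The imposed strain is arbitrary, deformations range over the energy space $H^1$, and the error is uniform in the positions of the spheres. The coefficient comes from a problem for one sphere in the whole space, convexified with respect to the volume that the deformation creates. The same holds for every energy with bounded second derivatives that is stable at the imposed strain. The proof matches an upper and a lower bound. Both rest on an estimate for the cost of restoring incompressibility. For small but finite strains, the expansion also holds among bi-Lipschitz deformations. The ratio of the coefficient to the energy of the matrix tends to Einstein's value $5/2$ at vanishing strain, and to $3$ at infinite strain.

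## 1. Introduction

This work justifies the dilute expansion for the energy of a rubber reinforced by rigid particles, without assuming that the strain is small.

Smallwood [22] and Guth [14] observed that Einstein's computation [10] of the viscosity of a suspension also gives the shear modulus of a filled rubber,
$$\hat\mu\approx\mu\left(1+\tfrac52\phi\right).\tag{1.1}$$
Here $\mu$ is the modulus of the matrix and $\phi$ is the volume fraction of the spheres. Formula (1.1) belongs to linear elasticity. At a finite deformation gradient $F$, the corresponding statement is
$$\hat W(F)=W(F)+\phi\,w(F)+o(\phi),\tag{1.2}$$
where $W$ and $\hat W$ are the stored energies of the matrix and of the composite, and $w(F)$ should be computable from a single particle.

The linear theory is well understood. Einstein's formula was proved through matching energy bounds in [16] and, for a fixed container, in [15]; we use the same formulation. Weak hypotheses on the arrangement are treated in [9, 12], and the elastic Clausius–Mossotti formula is proved in [8]. At finite strain, Lopez-Pamies, Goudarzi and Nakamura [18] computed the dilute response of a neo-Hookean matrix for a special hierarchical microstructure and, numerically, for one sphere.

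To our knowledge, (1.2) has not been proved at large strain. The problem is not convex. For nonconvex energies, homogenization requires a minimization over arbitrarily many cells [3, 19], because particles can lower the energy by buckling collectively [13]. Quantitative results are largely confined to small loads; see [20] and the discussion in [5]. In addition, the constraint $\det\nabla y=1$ is destroyed by cutting off or adding deformations.

We prove (1.2) for the incompressible neo-Hookean energy at every $F$ with $\det F=1$ (Theorem 3.1). At first order, the particles can interact in only one way: the volume created near some of them can be absorbed elsewhere. This is accounted for in the definition (1.8) of $w$.

The admissible class should be kept in mind. We minimize over all $H^1$ deformations with $\det\nabla y=1$ almost everywhere. This class allows cavitation [1, 2] and, like the classes in [3, 19], does not exclude interpenetration. For injective deformations we prove (1.2) when $F$ is in a fixed neighborhood of the rotations (Theorem 4.1). For larger $F$ we prove only the lower bound in that class. That bound already shows that the factor $5/2$ cannot persist at large strain (Theorem 4.2).

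Section 2 contains the estimate for the constraint, Section 3 the proof of (1.2), and Section 4 the study of $w$.

We write $B_r$ for the ball of radius $r$ about the origin, $B=B_1$, and $SL(3)=\{G:\det G=1\}$. Matrices carry the Frobenius norm, and $\|\cdot\|$ is the $L^2$ norm. The space $\dot H^1$ consists of the fields $v\in L^6(\mathbb R^3;\mathbb R^3)$ with $\nabla v\in L^2$. Functions in $H^1_0$ are extended by zero.

### 1.1. Preliminaries

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain containing $N$ rigid balls $B^l=B(x^l,a)$. We assume that, for some $d\ge2a$, the balls $B(x^l,d)$ are disjoint and lie in $\Omega$. The volume fraction is $\phi=Na^3|B|/|\Omega|$.

Let $W\in C^2(\mathbb R^{3\times3})$ have bounded second derivatives and vanish on $SO(3)$. The main example is the neo-Hookean energy
$$W(G)=\tfrac\mu2\left(|G|^2-3\right).\tag{1.3}$$

Fix $F\in SL(3)$ and write deformations as $y=Fx+v$. Let $\mathcal A$ be the set of $v\in H^1_0(\Omega;\mathbb R^3)$ such that $\det(F+\nabla v)=1$ a.e. and $F+\nabla v$ is a constant rotation in each $B^l$. The effective energy is
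$$\hat W(F):=\inf_{v\in\mathcal A}\frac1{|\Omega|}\int_\Omega W(F+\nabla v)\,dx.$$

Set
$$\mathcal W(H):=W(F+H)-W(F)-DW(F):H,\qquad I(v):=\int_{\mathbb R^3}\mathcal W(\nabla v)\,dx.$$
Then
$$\hat W(F)=W(F)+\frac1{|\Omega|}\inf_{\mathcal A}I,\tag{1.4}$$
$$|\mathcal W(H)-\mathcal W(H')|\le C(|H|+|H'|)\,|H-H'|.\tag{1.5}$$

We call $W$ *stable at $F$* if there is $c>0$ such that
$$I(v)\ge c\|\nabla v\|^2\tag{1.6}$$
for all compactly supported $v\in H^1$ with $\det(F+\nabla v)=1$ a.e. This is strong quasiconvexity at $F$. For (1.3) we have $\mathcal W(H)=\frac\mu2|H|^2$, so (1.6) holds at every $F$.

The linearization of the constraint is $L(H):=\operatorname{tr}(F^{-1}H)$. We have
$$|L(H)|\le C|H|^2\qquad\text{whenever }F+H\in SL(3).\tag{1.7}$$
For $|H|\le1$ this follows by expanding the determinant, and for $|H|\ge1$ it is trivial.

We now define the coefficient. Let $\mathcal S$ be the set of $v\in\dot H^1$ such that $\det(F+\nabla v)=1$ a.e. and $F+\nabla v$ is a constant rotation in $B$. By (1.7),
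$$V(v):=\int_{\mathbb R^3}L(\nabla v)\,dx$$
is finite on $\mathcal S$. It is the volume pushed out to infinity, and it vanishes when $v$ has compact support. Define
$$w(F):=\frac1{|B|}\inf\Big\{\theta I(v_1)+(1-\theta)I(v_2):\ v_j\in\mathcal S,\ \theta\in[0,1],\ \theta V(v_1)+(1-\theta)V(v_2)=0\Big\}.\tag{1.8}$$

Using more than two fields does not lower this infimum. Indeed, the lowest point of a convex polygon on a vertical line lies on a segment joining two vertices. Hence
$$\sum_{l=1}^NI(v_l)\ge N|B|\,w(F)\qquad\text{if } v_l\in\mathcal S\text{ and }\sum_{l=1}^NV(v_l)=0.\tag{1.9}$$

### 1.2. Outline

For the lower bound, we cut an arbitrary $v\in\mathcal A$ along annuli that carry little energy. We turn the pieces into $N$ elements of $\mathcal S$ whose volumes sum to zero, and apply (1.9). For the upper bound, we cut off two nearly optimal elements of $\mathcal S$ and place one of them at each particle.

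Both operations violate the constraint. A linear correction makes the defect in $L(\nabla v)$ small in $L^1$, but not zero. We therefore need to restore $\det=1$ exactly, at a cost that is *linear* in the defect. This is done in Theorem 2.1.

## 2. Restoring the constraint

Let $\rho(G):=\operatorname{dist}(G,SL(3))$. That the pointwise Jacobian can be prescribed in $W^{1,p}$ for $p<3$ is due to Koumatos, Rindler and Wiedemann [17]; see [6] for relaxation under determinant constraints. We need the following quantitative form, for which we give a direct proof.

**Theorem 2.1.** *There is an absolute constant $C$ with the following property. If $U\subset\mathbb R^3$ is bounded and open, $y\in H^1(U;\mathbb R^3)$ and $\tau>0$, there is $\tilde y\in y+H^1_0(U)$ such that $\det\nabla\tilde y=1$ a.e. and*
$$\int_U|\nabla\tilde y-\nabla y|^2\le C\int_U(1+|\nabla y|)\,\rho(\nabla y)+\tau.$$

The proof is in Section 2.1. We use the theorem mainly through a corollary. From here on, $C$ may depend on $W$ and $F$.

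**Corollary 2.2.** *Let $U$ be a bounded open set or the exterior of a closed ball, and let $u\in\dot H^1$. Suppose that $\nabla u=H+K$ in $U$, where $H,K\in L^2(U)$, $F+H\in SL(3)$ a.e., and*
$$\Lambda^2:=\|K\|^2+\|L(K)\|_{L^1}<\infty.$$
*For all $\varepsilon\in(0,1)$ and $\tau>0$ there is $\tilde u\in\dot H^1$, equal to $u$ outside $U$, such that $\det(F+\nabla\tilde u)=1$ a.e. in $U$ and*
$$\int_UL(\nabla\tilde u)=\int_UL(\nabla u),\qquad \int_U\mathcal W(\nabla\tilde u)\le\int_U\mathcal W(H)+\varepsilon\|H\|^2+C\varepsilon^{-3}\Lambda^2+\tau.$$

*Proof.* We first claim that $G=F+H+K$ satisfies
$$(1+|G|)\,\rho(G)\le C\left(|H||K|+|K|^2+|L(K)|\right).\tag{2.1}$$
Let $h_0=h_0(F)$ be small. If $|H|,|K|\le h_0$, comparison with $(\det G)^{-1/3}G$ gives $\rho(G)\le C|\det G-1|$. Moreover,
$$\det G-1=\operatorname{cof}(F+H):K+O(|K|^2)=L(K)+O(|H||K|+|K|^2).$$
Otherwise $1+|G|\le C(|H|+|K|)$, while $\rho(G)\le|K|$ always. This proves (2.1).

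Apply Theorem 2.1 to $Fx+u$ in $U$. If $U$ is an exterior domain, apply it in each dyadic annulus, with summable tolerances. The boundary values on each piece are unchanged, and hence so is the integral of $L(\nabla u)$, which converges absolutely by (1.7). By (2.1),
$$\|\nabla\tilde u-H\|^2\le C(\|H\|\Lambda+\Lambda^2)+\tau'$$
with $\tau'$ arbitrarily small. By (1.5),
$$\int_U\mathcal W(\nabla\tilde u)-\int_U\mathcal W(H)\le\tfrac\varepsilon2\|H\|^2+C\varepsilon^{-1}\|\nabla\tilde u-H\|^2.$$
Young's inequality completes the proof. ∎

### 2.1. Proof of Theorem 2.1

A map is *piecewise affine* if it is affine on each of countably many disjoint open sets that cover its domain up to a null set. We use two known facts.

- Every $y\in H^1(U)$ is an $H^1$ limit of piecewise affine maps in $y+H^1_0(U)$.
- There is a Lipschitz, piecewise affine map $\psi_0:(0,1)^3\to\mathbb R^3$ that vanishes on the boundary and satisfies $\nabla\psi_0\in O(3)$ a.e. [4, 7].

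By Vitali's theorem, a construction on a ball or a cube transfers to any bounded open set through rescaled copies. This does not change the mean value of any function of the gradient.

**Lemma 2.3.** *Let $\omega\ge0$ be continuous, with at most quadratic growth. Suppose that for every $G$ there is $\psi\in H^1_0(B)$ with*
$$\det(G+\nabla\psi)=1\ \text{a.e.},\qquad\int_B|\nabla\psi|^2\le|B|\,\omega(G).\tag{2.2}$$
*Then the conclusion of Theorem 2.1 holds with the right-hand side $2\int_U\omega(\nabla y)+\tau$.*

*Proof.* Approximate $y$ by a piecewise affine $y'\in y+H^1_0(U)$, and add rescaled copies of the appropriate $\psi$ on each affine piece. The resulting map satisfies
$$\|\nabla\tilde y-\nabla y\|^2\le2\int_U\omega(\nabla y')+2\|\nabla y'-\nabla y\|^2.$$
The right-hand side tends to $2\int_U\omega(\nabla y)$ as $y'\to y$ in $H^1$. ∎

**Lemma 2.4.** *Condition (2.2) holds with $\omega(G)=C(1+|G|^2)$.*

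*Proof.* Add to $Gx$ rescaled copies of $(|G|+2)\psi_0$. The resulting map is piecewise affine. Each of its gradients $G'$ has all singular values at least $2$, and $|G'|\le C(1+|G|)$. It is therefore enough to treat $G'$, for which $J:=\det G'$ satisfies $|J|\ge8$.

Define the radial map
$$p(x)=r(|x|)\frac{x}{|x|},\qquad r(s)^3=1-\frac{1-s^3}{J}.$$
Then $7/8\le r^3\le9/8$ and $r'=s^2/(Jr^2)$. Consequently $p=x$ on $\partial B$, and $\det\nabla p=r'r^2/s^2=1/J$. Also $|\nabla p|\le C/|x|$, which is square integrable in $B$. Thus $\psi=G'(p-x)$ satisfies (2.2) for $G'$. ∎

**Lemma 2.5.** *Condition (2.2) holds with $\omega(G)=C(1+|G|)\rho(G)$.*

*Proof.* We may assume that $\rho:=\rho(G)>0$. Choose $G_0\in SL(3)$ with $|G-G_0|=\rho$. Since $\rho\le|G|+\sqrt3$, the number
$$h:=\frac{\rho}{4(1+|G|)}$$
is at most $1/2$. Let $\chi$ be a cutoff with $\chi=1$ in $B_{1-h}$, $\chi=0$ on $\partial B$ and $|\nabla\chi|\le1/h$. Set
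$$y=Gx+\chi\,(G_0-G)x.$$

In $B_{1-h}$ we have $\nabla y=G_0$, so the constraint holds there. The remaining shell has volume at most $4\pi h$, and in it $|\nabla y|\le C(1+|G|)$. Correct $y$ in the shell by Lemmas 2.3 and 2.4. The result $\tilde y$ satisfies
$$\int_B|\nabla\tilde y-G|^2\le C\rho^2+Ch(1+|G|)^2\le C(1+|G|)\rho.\qquad∎$$

Theorem 2.1 follows from Lemmas 2.3 and 2.5.

### 2.2. The linearized constraint and cutoffs

We use Bogovskii's theorem [11, §III.3]. On a bounded Lipschitz domain, the equation $\operatorname{div}s=g$, with $g\in L^2$ of mean zero, has a solution $s\in H^1_0$ with $\|\nabla s\|\le C\|g\|$. The constant is invariant under dilations. Since $L(\nabla s)=\operatorname{div}(F^{-1}s)$, the same is true of the equation $L(\nabla s)=g$.

**Lemma 2.6.** *Let $O=\mathbb R^3$ or $O=\Omega$. Consider finitely many balls whose doubles are disjoint and lie in $O$. Let $g\in L^2(O)$ vanish on these balls, and assume $\int g=0$ if $O=\Omega$. Then there is $s$, in $\dot H^1$ or $H^1_0(\Omega)$ respectively, that is constant on each ball and satisfies*
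$$L(\nabla s)=g,\qquad\|\nabla s\|\le C_O\|g\|.$$
*The constant does not depend on the balls and is invariant under dilations of $O$.*

*Proof.* Start from $s_0=F\nabla\Delta^{-1}g$ if $O=\mathbb R^3$, and from Bogovskii's solution if $O=\Omega$. By scaling, it suffices to describe the modification near the ball $B$.

Let $c$ be the mean of $s_0$ over $B_2$, and let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B$. The function $L(\nabla(\chi(s_0-c)))$ has integral zero and vanishes in $B$. It therefore equals $L(\nabla b)$ for some $b\in H^1_0(B_2\setminus\overline B)$.

Subtract $\chi(s_0-c)-b$ from $s_0$. This makes the field constant in $B$ and does not change $L(\nabla s_0)$. By Poincaré's inequality, the gradient of the subtracted field is bounded in $L^2$ by $C\|\nabla s_0\|_{L^2(B_2)}$. Summing over the balls gives the estimate. ∎

Let $\eta_R$ be a cutoff with $0\le\eta_R\le1$, equal to $1$ in $B_R$ and to $0$ outside $B_{2R}$, with $|\nabla\eta_R|\le2/R$. Let $A=B_{2R}\setminus\overline B_R$.

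**Lemma 2.7.** *Let $v\in H^1(B_{2R})$ satisfy $\det(F+\nabla v)=1$ a.e., and let $c$ be its mean over $A$. Set*
$$z=\eta_R(v-c),\quad H=1_{B_R}\nabla v,\quad K=1_A\nabla z,\quad f=1_A\eta_RL(\nabla v),\quad g=\nabla\eta_R\cdot F^{-1}(v-c).$$
*Then $\nabla z=H+K$, $L(K)=f+g$, and*
$$\int g=-\int\eta_RL(\nabla v),\qquad\|K\|^2+\|g\|^2+\|f\|_{L^1}\le C\int_A|\nabla v|^2.$$

*Proof.* The identities follow from the product rule and from $\int L(\nabla z)=0$. The bounds on $K$ and $g$ follow from Poincaré's inequality on $A$, and the bound on $f$ from (1.7). ∎

## 3. Error estimate

**Theorem 3.1.** *Let $W$ be stable at $F\in SL(3)$. Then $0\le w(F)<\infty$. For every $\kappa>0$ there is $n_0$, depending only on $\kappa$, $W$, $F$ and the shape of $\Omega$, such that*
$$\left|\hat W(F)-W(F)-\phi\,w(F)\right|\le\kappa\,\phi$$
*whenever $d/a\ge n_0$ and $N\ge n_0$. In particular, this holds for the neo-Hookean energy at every $F\in SL(3)$.*

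*Proof.* Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B$, and apply Theorem 2.1 to $Fx+\chi(I-F)x$ in $B_2\setminus\overline B$. This gives a field $v_*\in\mathcal S$ supported in $\overline B_2$. Hence $w(F)<\infty$ and $\mathcal A\neq\emptyset$.

The estimate follows from (1.4) and Lemmas 3.2 and 3.3 below. Lemma 3.3 and (1.6) also give $w(F)\ge0$. ∎

We rescale so that $a=1$. Then $\phi=N|B|/|\Omega|$.

### 3.1. Lower bound for the effective energy

**Lemma 3.2.** *Let $n=\lfloor\log_2(d/a)\rfloor$. For every $N\ge1$ and every $v\in\mathcal A$,*
$$N|B|\,w(F)\le\left(1+Cn^{-1/4}\right)I(v).$$

*Proof.* Let $D=\|\nabla v\|^2$. Following De Giorgi's slicing argument, choose $R\in\{1,2,\dots,2^{n-1}\}$ such that the annuli $A^l=\{R<|x-x^l|<2R\}$ satisfy
$$\sum_l\int_{A^l}|\nabla v|^2\le\frac Dn.\tag{3.1}$$
Apply Lemma 2.7 about each $x^l$, obtaining $z^l,H^l,K^l,f^l,g^l$.

The remainder $z^0:=v-\sum_{l\ge1}z^l$ has compact support and is constant in each $B(x^l,R)$. We have $\nabla z^0=H^0+K^0$, where $H^0$ equals $\nabla v$ outside $\bigcup_lB(x^l,2R)$ and zero inside, and
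$$K^0=\sum_{l\ge1}\left(1_{A^l}\nabla v-K^l\right).$$
Thus $L(K^0)=f^0+g^0$, with
$$f^0=\sum_{l\ge1}\left(1_{A^l}L(\nabla v)-f^l\right),\qquad g^0=-\sum_{l\ge1}g^l.$$
By Lemma 2.7, (1.7) and (3.1),
$$\sum_{l=0}^N\left(\|K^l\|^2+\|g^l\|^2+\|f^l\|_{L^1}\right)\le\frac{CD}n.\tag{3.2}$$

The remainder cannot be discarded, since it may create or absorb volume. We attach it to the first particle. Translate $z^0,H^0,K^0,f^0,g^0$ by a vector so large that their supports miss $B(x^1,2R)$, and add them to $z^1,H^1,K^1,f^1,g^1$ respectively. Keeping the same notation, we now have $N$ compactly supported fields with
$$\nabla z^l=H^l+K^l,\qquad F+H^l\in SL(3),\qquad L(K^l)=f^l+g^l,\qquad\sum_{l=1}^N\int g^l=0.$$
Estimate (3.2) still holds, and $K^l$, $f^l$, $g^l$ vanish on $B^l$.

By Lemma 2.6, there is $s^l\in\dot H^1$, constant on $B^l$, with $L(\nabla s^l)=g^l$ and $\|\nabla s^l\|\le C\|g^l\|$. The field $u^l=z^l-s^l$ satisfies $\nabla u^l=\nabla v$ in $B^l$, and
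$$\nabla u^l=H^l+(K^l-\nabla s^l),\qquad L(K^l-\nabla s^l)=f^l.$$

Apply Corollary 2.2 to $u^l$ in the exterior of $B^l$. After a translation we obtain $v_l\in\mathcal S$ with
$$V(v_l)=\int L(\nabla u^l)=-\int g^l.$$
These volumes sum to zero. By (1.9) and (3.2), and since the tolerances are arbitrary,
$$N|B|\,w(F)\le\sum_{l=1}^N\int\mathcal W(H^l)+\varepsilon D+C\varepsilon^{-3}\frac Dn.$$

The sum on the right is the integral of $\mathcal W(\nabla v)$ over the complement of the annuli. By (1.5) and (3.1), it is at most $I(v)+CD/n$. Take $\varepsilon=\frac12n^{-1/4}$ and use $D\le I(v)/c$, which is (1.6). ∎

### 3.2. Upper bound for the effective energy

**Lemma 3.3.** *Let $(v_1,v_2,\theta)$ be admissible in (1.8), and set*
$$\sigma(R)=\int_{|x|>R}\left(|\nabla v_1|^2+|\nabla v_2|^2\right).$$
*There is $C'$, depending only on $v_1,v_2,W,F$ and the shape of $\Omega$, such that for every $\varepsilon\in(0,1)$,*
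$$\frac1N\inf_{\mathcal A}I\le\theta I(v_1)+(1-\theta)I(v_2)+C'\varepsilon+C'\varepsilon^{-3}\left(\sigma(d/2)+\frac1N\right).$$

*Proof.* Let $R=d/2$. Assign $v_1$ to $\lfloor\theta N\rfloor$ of the particles and $v_2$ to the others. Apply Lemma 2.7 to the field assigned to each particle, translate the result to $x^l$, and sum over $l$.

This gives $z\in H^1_0(\Omega)$, with $F+\nabla z$ a constant rotation in each $B^l$, and decompositions $\nabla z=H+K$ and $L(K)=f+g$. The functions $K,f,g$ are supported in the union $A_*$ of the annuli. We have
$$\|K\|^2+\|g\|^2+\|f\|_{L^1}\le CN\sigma(R),\qquad\|H\|^2\le C'N,$$
$$\int\mathcal W(H)\le N\left(\theta I(v_1)+(1-\theta)I(v_2)\right)+CN\sigma(R)+C'.$$

The volumes of the assigned fields sum to $(\lfloor\theta N\rfloor-\theta N)(V(v_1)-V(v_2))$. Lemma 2.7 and (1.7) therefore give
$$\left|\int g\right|\le CN\sigma(R)+C'.$$

Let $\bar g$ be the mean of $g$ over $A_*$. By Lemma 2.6, there is $s\in H^1_0(\Omega)$, constant on each $B^l$, with
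$$L(\nabla s)=g-\bar g1_{A_*},\qquad\|\nabla s\|\le C_\Omega\|g\|.$$
Then $u=z-s$ satisfies $\nabla u=H+(K-\nabla s)$ and $L(K-\nabla s)=f+\bar g1_{A_*}$. Hence Corollary 2.2 applies in $\Omega\setminus\bigcup_l\overline{B^l}$, with $\Lambda^2\le C'(N\sigma(R)+1)$. It produces an element of $\mathcal A$ satisfying the stated bound. ∎

**Remark 3.4 (clusters).** Suppose that $\Omega$ contains further rigid particles, of any shape, possibly touching. Assume that they are covered by balls whose doubles lie in $\Omega$ and are disjoint from each other and from the $B(x^l,d)$. Let $\phi'$ be the volume fraction of these balls.

Theorem 3.1 then holds with an additional error $C\phi'$. The lower bound is unaffected, since constraints have only been added. For the upper bound, add to $z$ a rescaled copy of $v_*$ on each doubled ball, and include the covering balls in Lemma 2.6 and in the set left unchanged by Corollary 2.2.

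**Remark 3.5 (compressible solids).** Drop the determinant constraint from $\mathcal A$, $\mathcal S$ and (1.6). Then Theorem 3.1 holds at every stable $F$ with $w(F)=|B|^{-1}\inf_{\mathcal S}I$, and no corrections are needed.

In Lemma 3.2, each $z^l$ is already a translate of an element of $\mathcal S$, and $I(z^0)\ge0$. Moreover $\sum_{l=0}^NI(z^l)\le I(v)+CD/n$. In Lemma 3.3, the field $z$ built from a single element of $\mathcal S$ is already admissible.

## 4. The coefficient at small and large strain

In this section $W$ is the neo-Hookean energy (1.3), so $I(v)=\frac\mu2\|\nabla v\|^2$. Let $\delta=\operatorname{dist}(F,SO(3))$.

### 4.1. Small but finite strain

**Theorem 4.1.** *There is $\delta_0>0$ such that the following holds for $\delta\le\delta_0$. The functional $I$ has a Lipschitz minimizer $v$ on $\mathcal S$, and*
$$w(F)=\frac{I(v)}{|B|}=\frac52W(F)+O(\mu\delta^3).$$
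*The estimate of Theorem 3.1 holds for all $N\ge1$. It remains true if $\hat W$ is defined using only bi-Lipschitz deformations.*

*Proof.* By the singular value decomposition and the symmetry of the ball, it suffices to construct the single-particle fields when $F=I+E$, with $E$ diagonal and $|E|=\delta$. Let $B^c=\{|x|>1\}$.

*Step 1: an equilibrium.* We use the standard estimate for the exterior Stokes problem [11, Chs. IV–V]. The system
$$\Delta v-\nabla q=\operatorname{div}\mathsf f,\quad\operatorname{div}v=\mathsf g\ \text{ in }B^c,\qquad v=\mathsf b\ \text{ on }\partial B,$$
has a unique solution with $v\in L^6$ and $\nabla v,q\in L^2$, and
$$\|\nabla v\|_{H^2}+\|q\|_{H^2}\le C\left(\|\mathsf f\|_{H^2}+\|\mathsf g\|_{H^2}+\|\mathsf b\|_{H^{5/2}}\right).$$

Take
$$\mathsf b=-Ex,\qquad\mathsf f=q\left(\operatorname{cof}(F+\nabla v)-I\right),\qquad\mathsf g=\operatorname{div}v-\det(F+\nabla v)+1.$$
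Since $H^2(B^c)$ is an algebra, this defines a contraction on the ball $\|\nabla v\|_{H^2}+\|q\|_{H^2}\le C\delta$ when $\delta$ is small. The fixed point satisfies
$$\det(F+\nabla v)=1,\qquad\operatorname{div}T=0,\qquad T:=\nabla v-q\operatorname{cof}(F+\nabla v).$$
Extend $v$ by $-Ex$ in $B$. Then $v\in\mathcal S$ and $\|\nabla v\|_\infty+\|q\|_\infty\le C\delta$.

By uniqueness, the solution is symmetric under the coordinate reflections. Hence $\int_{\partial B}Tn=0$, and the matrix $\Sigma=\int_{\partial B}Tn\otimes x$ is diagonal, with $|\Sigma|\le C\delta$.

*Step 2: minimality.* We use the small-pressure argument familiar from uniqueness theorems in finite elasticity; see [21]. Let $\tilde v\in\mathcal S$ and $\psi=\tilde v-v$. In $B$ we have $\nabla\psi=Q-I$ for a rotation $Q$. Testing $\operatorname{div}T=0$ with $\psi$ gives
$$\int_{\mathbb R^3}\nabla v:\nabla\psi=-(\Sigma+|B|E):(Q-I)+\int_{B^c}q\operatorname{cof}(F+\nabla v):\nabla\psi.$$

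The symmetric part of $Q-I$ is $-\frac12(Q-I)^T(Q-I)$, so the first term is $O(\delta|Q-I|^2)$. Both $F+\nabla v$ and $F+\nabla v+\nabla\psi$ lie in $SL(3)$. As in (1.7), the last integrand is therefore $O(\delta|\nabla\psi|^2)$. Thus
$$\|\nabla\tilde v\|^2\ge\|\nabla v\|^2+(1-C\delta)\|\nabla\psi\|^2.$$
So $v$ minimizes $I$ on $\mathcal S$, and $|B|\,w(F)\ge I(v)$.

*Step 3: a Lipschitz cutoff.* Let $A=B_{2R}\setminus\overline B_R$ with $R\ge1$. Let $z=\eta v$, where $\eta$ is a smooth cutoff at scale $R$, equal to $1$ on $B_{4R/3}$ and supported in $B_{5R/3}$. Then
$$\gamma_R:=\|\nabla z\|_{H^2(A)}\le C\left(\|\nabla v\|_{H^2(A)}+\|v\|_{L^6(A)}\right)\to0\qquad(R\to\infty).$$

For $b\in H^3_0(A)$, set
$$\mathcal G(b)=L(\nabla b)-\det(F+\nabla z+\nabla b)+1.$$
This function belongs to $H^2_0(A)$. It has mean zero, because $z+b$ is Lipschitz with compact support and satisfies the constraint in $B_R$. We have $\|\mathcal G(0)\|_{H^2}\le C\gamma_R$. On the set $\|\nabla b\|_{H^2}\le C\gamma_R$, the map $\mathcal G$ has Lipschitz constant $O(\gamma_R)$.

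Bogovskii's operator maps functions of mean zero in $H^2_0(A)$ to $H^3_0(A)$ [11, §III.3]. By scaling, its bound on $\|\nabla b\|_{H^2}$ is uniform for $R\ge1$. For large $R$, the contraction principle therefore solves $L(\nabla b)=\mathcal G(b)$ with $\|\nabla b\|_{H^2}\le C\gamma_R$.

The field $v_R=z+b$ lies in $\mathcal S$ and is supported in $\overline B_{2R}$. It satisfies $\|\nabla v_R\|_\infty\le C\delta+C\gamma_R$ and $I(v_R)\to I(v)$. Since $V(v_R)=0$, we conclude that $|B|\,w(F)=I(v)$.

Now place a copy of $v_{d/2}$ at each particle. The resulting deformation is admissible, and its gradient is uniformly close to a fixed rotation, so it is bi-Lipschitz. Its excess energy is $NI(v_{d/2})$. Together with Lemma 3.2, this proves the expansion in both classes, for every $N$.

*Step 4: the value $5/2$.* Since $\det F=1$, we have $\operatorname{tr}E=\frac12|E|^2+O(\delta^3)$. Hence $W(F)=\mu|E|^2+O(\mu\delta^3)$.

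Let $E'$ be the traceless part of $E$. Let $v_0$ be the decaying Stokes flow in $B^c$ equal to $-E'x$ on $\partial B$, extended by $-E'x$ in $B$. Step 1 gives $\|\nabla(v-v_0)\|\le C\delta^2$.

The field $v_0$ is Einstein's disturbance flow, and its traction on $\partial B$ is $3E'n$. It is divergence free in $\mathbb R^3$, so
$$\|\nabla v_0\|^2=2\|\operatorname{sym}\nabla v_0\|^2=2|B||E'|^2+3\int_{\partial B}|E'n|^2=5|B||E'|^2.$$
Therefore $w(F)=\frac52\mu|E|^2+O(\mu\delta^3)$. ∎

### 4.2. Large strain

**Theorem 4.2.** *For every $F\in SL(3)$,*
$$w(F)\ge\tfrac32\,\mu\,\operatorname{dist}^2(F,SO(3)).$$
*Moreover, $w(F)/W(F)\to3$ as $|F|\to\infty$ in $SL(3)$.*

*Proof.* Among fields in $\dot H^1$ equal to $Mx+c$ in $B$, the Dirichlet energy is minimized by the extension $Mx/|x|^3+c/|x|$. The minimum is $3|B||M|^2+4\pi|c|^2$. Taking $M=Q-F$ gives the lower bound, and with it $\liminf w/W\ge3$.

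For the converse, fix $\varepsilon>0$. Truncating $\min(1,|x|^{-3})\,x$ gives a radial, Lipschitz, compactly supported field $h$, with $h=x$ in $B$ and
$$\int|M\nabla h|^2\le(3+\varepsilon)|B||M|^2\qquad\text{for all matrices }M.$$
Let $u=(I-F)h$, so that $F+\nabla u=F(I-\nabla h)+\nabla h$.

The smallest singular value of $F$ is at most $1$. Hence $F+\nabla u$ is within a distance $C_h$ of a singular matrix, uniformly in $F$. Every singular matrix is within $\sqrt3$ of $SL(3)$: up to rotations, compare $\operatorname{diag}(s_1,s_2,0)$, where $s_j\ge0$, with
$$\operatorname{diag}\left(s_1+1,\ s_2+1,\ \frac1{(s_1+1)(s_2+1)}\right).$$
Thus $\rho(F+\nabla u)\le C_h$.

Apply Theorem 2.1 in an annulus with inner boundary $\partial B$ that contains the rest of the support of $h$. We obtain a compactly supported $v\in\mathcal S$ with $\|\nabla(v-u)\|^2\le C_h(1+|F|)$. Since $V(v)=0$, it follows that $\limsup w/W\le3+\varepsilon$. ∎

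The lower bounds in Lemma 3.2 and Theorem 4.2 hold for every subclass of $\mathcal A$. So for injective deformations too, the first-order reinforcement exceeds $\frac52W(F)$ once $|F|$ is large. The matching upper bound uses Theorem 2.1, and we do not claim it for injective deformations. We also do not know whether, for spheres and $\delta>\delta_0$, using two fields in (1.8) ever gives a lower value than using one.
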